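\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ld}{L^2_{\mathrm{dil}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

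\title{Global weak solutions and collisions\\ in a viscous model for fluid-bubbles interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier-Stokes model for spherical gas bubbles of Burtea and Gérard-Varet, whose weak solutions were known to exist up to the first collision. We show that collisions do occur, for an open set of data and for every weak solution. We then construct weak solutions for all times, for any number of bubbles and any data of finite energy, whatever contacts take place. The forces between touching bubbles are finite measures in time, and they are repulsive outside a set of times of Lebesgue measure zero.
\end{abstract}

\section{Fluid-bubbles interaction beyond collisions}

Gas bubbles in a liquid collide and form clusters, so a model for many bubbles should remain meaningful when some of them touch. We examine this issue for the system introduced by Burtea and Gérard-Varet \cite{BGV}, see also \cite{BGV2}. The bubbles are balls $B_i=B(x_i(t),r_i(t))$, $i\in\overline{1,N}$. The liquid fills their exterior $\Omega(t)\subset\R^3$, and
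\begin{equation}\label{main}
\begin{aligned}
\pa_tu+u\cdot\na u+\na p-\nu\Delta u=0,\qquad \dv u=0&\quad\text{in }\Omega(t),\\
u\cdot\n=\dot r_i+\dot x_i\cdot\n,\qquad \mathrm T\n\times\n=0&\quad\text{on }\pa B_i,\\
\int_{\pa B_i}\mathrm T\n\cdot\n=-c_ir_i^{2-3\gamma},\qquad\int_{\pa B_i}\mathrm T\n=0.&
\end{aligned}
\end{equation}
Here $\nu>0$, $c_i>0$, $\gamma>1$, $\mathrm T=2\nu\D u-p\,\mathrm{Id}$, and $\n$ points out of the bubbles.

The main theorem of \cite{BGV} provides a weak solution of Leray type as long as the bubbles stay apart. It leaves two questions open: whether collisions happen, and whether solutions can be continued through them. We answer both positively.

For a different model, with inertial bubbles in a compressible fluid, Lespagnol and Hillairet \cite{LH} obtain weak solutions until collision or collapse. More is known for rigid bodies. Under no-slip conditions, weak solutions are global \cite{SST,Feireisl}, although collisions may be impossible \cite{Hillairet}. In the three-dimensional construction of \cite{Feireisl}, bodies that touch are kept together afterwards. With slip on all surfaces, weak solutions exist up to collision \cite{GVH}, and collisions occur \cite{GVHW}; see \cite{TW} for contact with an elastic structure. Chemetov and Ne\v casov\'a \cite{CN} obtain global solutions for one body, with slip on the body and no slip on the container. The related embeddings in cusp domains are studied in \cite{CM}. Global solutions with contacts for an elastic solid in a compressible fluid are built in \cite{KMT}. None of these results covers contact in \eqref{main}.

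Three difficulties arise. First, the fluid domain develops cusps, where Korn's inequality may fail. Second, with many bubbles the non-overlapping constraints can be linearly dependent. Test fields cannot then be adjusted to satisfy them exactly at the approximate level, and we have to use fields that squeeze the gaps. These are not in $H^1$ at contact. Third, the convective term is critical for such fields, so that a concentration of velocity in a gap could act as an attractive force in the limit.

\section{Statement of the main results}

\subsection{Functional spaces}

Let $q=(X,R)\in\R^{4N}$ collect the centers and radii. The gap of a pair $\alpha=\{i,j\}$ is $h_\alpha(q)=|x_i-x_j|-r_i-r_j$. We set
\[
\cA=\{q:\ r_i>0,\ h_\alpha>0\ \ \forall i,\alpha\},\qquad
\overline\cA=\{q:\ r_i>0,\ h_\alpha\ge0\ \ \forall i,\alpha\},
\]
and $\Omega_q=\R^3\setminus\bigcup_i\overline{B_i}$. Fields on $\Omega_q$ and their derivatives, computed in $\Omega_q$, are extended by zero. The norm and scalar product of $L^2(\R^3)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

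For $q\in\overline\cA$, let $\Ld(\Omega_q)$ be the space of $u\in L^2(\Omega_q)$ for which there is $\xi=(v_i,s_i)_{i}\in\R^{4N}$ with
\begin{equation}\label{dil}
\langle u,\na\phi\rangle=-\sum_i\int_{\pa B_i}(s_i+v_i\cdot\n)\,\phi\qquad\forall\phi\in C_c^\infty(\R^3).
\end{equation}
For $q\in\cA$, this is the space of \cite{BGV}. The vector $\xi$ is unique by Lemma \ref{lem_speed}, and we denote it by $\xi[u]$. We say that $u$ is \emph{tangent} if $\xi[u]=0$. We set
\[
V_q=\Ld(\Omega_q)\cap H^1(\Omega_q),\qquad a_\alpha[u]=\na h_\alpha(q)\cdot\xi[u].
\]
Thus $a_\alpha[u]$ is the rate at which $u$ opens the gap $\alpha$. With $d_i=\mathrm{dist}(\cdot,B_i)$, we define a weight $\omega=\omega_q$, vanishing exactly at the contact points, by
\[
\omega^2=\min\Big(1,\ \min_{i\ne j}(d_i+d_j)\Big).
\]
The energy is $E=\frac12\|u\|^2+P(q)$, where $P(q)=\sum_i\frac{c_i}{3\gamma-3}r_i^{3-3\gamma}$.

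\subsection{Definition of weak solutions}

Let $0<T\le\infty$ and let $q:[0,T)\to\overline\cA$ be locally Lipschitz. A \emph{test field} is a field $\psi$ on $\bigcup_t\{t\}\times\Omega_{q(t)}$, with compact time support in $[0,T)$, such that
\[
\psi(t)\in V_{q(t)}\ \text{ for a.e. }t,\qquad \psi\in L^\infty_tH^1_x,\qquad\omega\,\pa_t\psi\in L^2_tL^2_x .
\]
It has a trace $\psi(0)\in L^2$, taken locally away from the contact points. We set
\[
\cF(\psi)=\langle u_0,\psi(0)\rangle+\int_0^T\Big(\langle u,\pa_t\psi+u\cdot\na\psi\rangle-2\nu\langle\D u,\D\psi\rangle-\na P(q)\cdot\xi[\psi]\Big)dt .
\]

\begin{definition}\label{def}
Let $q_0\in\overline\cA$ and $u_0\in\Ld(\Omega_{q_0})$, with energy $E_0$. A weak solution of \eqref{main} on $[0,T)$ is a pair $(q,u)$ such that
\begin{itemize}
\item[i)] $q:[0,T)\to\overline\cA$ is locally Lipschitz and $q(0)=q_0$;
\item[ii)] $u\in L^\infty_tL^2_x$, $\na u\in L^2_tL^2_x$, and for a.e.\ $t$, $u(t)\in V_{q(t)}$ and $\xi[u(t)]=\dot q(t)$;
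\item[iii)] $\cF(\psi)=0$ for every test field $\psi$;
\item[iv)] $E(t)+2\nu\int_0^t\|\D u\|^2\le E_0$ for a.e.\ $t$.
\end{itemize}
\end{definition}

All terms of $\cF$ are integrable by Lemma \ref{lem_hardy}. As long as $q(t)\in\cA$, this is the notion of \cite{BGV}. The only difference is that we ask $\na\psi\in L^\infty_tL^2_x$ rather than $L^2_tL^2_x$, to give a meaning to the convective term.

\subsection{Global existence, contact forces and collisions}

\begin{theorem}\label{thm_global}
For every $N\ge1$, $q_0\in\overline\cA$ and $u_0\in\Ld(\Omega_{q_0})$, there is a weak solution on $[0,\infty)$. The path $q$ is globally Lipschitz and the radii are bounded from below. Moreover, there is a measure $\mathfrak e\ge0$, singular with respect to Lebesgue measure, such that
\begin{equation}\label{balance}
E(t)+2\nu\int_0^t\|\D u\|^2+\mathfrak e([0,t])=E_0\quad\text{for a.e. }t.
\end{equation}
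\end{theorem}

We shall see that test fields satisfy $a_\alpha[\psi]=0$ whenever $h_\alpha=0$. Definition \ref{def} is therefore blind to the forces between touching bubbles, and does not forbid gluing them together. To detect these forces we use explicit fields $\Phi_q\xi\in\Ld(\Omega_q)$ with arbitrary boundary data $\xi\in\R^{4N}$, given by Lemma \ref{lem_lift}.

\begin{theorem}\label{thm_force}
The solution of Theorem \ref{thm_global} can be chosen with the following property. For every $T<\infty$ there are finite measures $\mu_\alpha$ on $[0,T)$, carried by $\{t:h_\alpha(q(t))=0\}$, such that
\begin{equation}\label{force}
\cF(\Phi_{q}\xi)+\sum_\alpha\int\na h_\alpha(q)\cdot\xi\;d\mu_\alpha=0
\end{equation}
for all $\xi\in W^{1,1}(0,T;\R^{4N})$ vanishing near $T$. The integrals in $\cF$ are principal values, see Section \ref{sec_neck}. The negative parts satisfy $\mu_\alpha^-\le C_T\,\mathfrak e$. In particular, $\mu_\alpha\ge0$ outside a set of times of Lebesgue measure zero.
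\end{theorem}

The last result shows that contact cannot be removed from Theorem \ref{thm_global}.

\begin{theorem}\label{thm_coll}
Let $\bar q\in\overline\cA$ have exactly one contact, $h_\alpha(\bar q)=0$. There is $c_*=c_*(\bar q)>0$ with the following property. Let $\bar u\in\Ld(\Omega_{\bar q})$ be such that $\bar a:=a_\alpha[\bar u]\in[-c_*\nu,0)$. Let $q_0\in\cA$ and $u_0\in\Ld(\Omega_{q_0})$, with $|q_0-\bar q|+\|u_0-\bar u\|$ small enough.

Then every weak solution on $[0,T)$ with $T>2h_\alpha(q_0)/|\bar a|$ has a first collision at a time $t_c\le2h_\alpha(q_0)/|\bar a|$. Moreover, $\frac d{dt}h_\alpha(q)\le\bar a/2$ a.e.\ on $(0,t_c)$.
\end{theorem}

\begin{remark}
One may take $\bar u=\Phi_{\bar q}\bar\xi$ and $u_0=\Phi_{q_0}\bar\xi$. Hence, for any viscosity, smooth data of arbitrarily small kinetic energy lead to a collision at nonzero speed.
\end{remark}

\begin{remark}
One would like to have $\mu_\alpha\ge0$ without exception. We do not prove this: a negative part is not excluded on the null set of times where the energy equality fails. Impulses at binary collisions do have the right sign, see Remark \ref{rem_atom}. We claim neither a restitution law nor uniqueness.
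\end{remark}

\section{Strategy of proof}

Section \ref{sec_prelim} contains estimates that are uniform in the gaps. Korn's inequality holds with a universal constant, thanks to the convexity of the bubbles. The key point is Lemma \ref{lem_neck}. It shows that the divergent viscous term produced by a squeezing field is, up to a small error, the time derivative of a small function of $q$.

In Section \ref{sec_approx} we use an implicit time discretization which keeps all gaps above $\eps$. The constraint is linearized and imposed on the velocities, as in the scheme of Maury \cite{Maury} for rigid particles. The domain is updated by an Arbitrary Lagrangian-Eulerian (ALE) map, in the spirit of \cite{MC,BGV}. Shrinking all bubbles opens all gaps, and this bounds the multipliers. We then let $\eps\to0$. The existence theorem of \cite{BGV} is not used.

The limit contact force is the sum of a nonnegative measure and of a concentration defect. In Section \ref{sec_sign} we bound this defect by $\mathfrak e$, and show that $\mathfrak e$ is singular. For the classical Navier-Stokes equations, such a property follows from Leray's epochs of regularity. These are not available at contact, so we argue at Lebesgue points instead. Theorem \ref{thm_coll} is proved in Section \ref{sec_coll}. The use of an explicit test field in the gap to prove collision is borrowed from \cite{GVHW}.

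\section{Preliminaries}\label{sec_prelim}

We fix a smooth function $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{A priori estimates}

\begin{lemma}\label{lem_speed}
If $q\in\overline\cA$ and $u$ satisfies \eqref{dil}, then $r_i^3(|v_i|^2+s_i^2)\le C_N\|u\|^2$ for all $i$.
\end{lemma}

\begin{proof}
By scaling, $B_i$ is the unit ball. Every other bubble lies in a half-space $\{x\cdot e_j\ge1\}$, with $|e_j|=1$. The cap $\{\n\cdot e_j>1-1/N\}$ covers a fraction $1/(2N)$ of the sphere, so some point $\n_0$ of the sphere lies in none of these caps. The ball $B(\n_0,1/N)$ then meets no other bubble. The functions $1,\n_1,\n_2,\n_3$ are linearly independent on $\pa B_i\cap B(\n_0,1/N)$. It remains to use in \eqref{dil} four functions of $C_c^\infty(B(\n_0,1/N))$ dual to them.
\end{proof}

A bound on the energy therefore gives $r_i\ge r_*>0$ and $|\xi[u]|\le L$, independently of time and of the gaps. From now on, $q$ ranges over a compact set $\cK\subset\overline\cA$ on which $r_i\ge r_*$. Constants may depend on $\cK$, and on $L$ when such a bound is assumed.

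\paragraph{Necks.}
For $\alpha=\{i,j\}$, let $e=(x_j-x_i)/|x_j-x_i|$ and let $x_\alpha$ be the midpoint of the gap. We write $x=x_\alpha+y+ze$ with $y\perp e$, and $\rho=|y|$. Subscripts $y,z$ denote components, and we often drop the index $\alpha$. Near the gap, the two spheres are the graphs of
\[
f_-=-\tfrac h2-r_i+\sqrt{r_i^2-\rho^2},\qquad f_+=\tfrac h2+r_j-\sqrt{r_j^2-\rho^2}.
\]
We set $H=f_+-f_-$ and $\cN_\alpha^\eta=\{\rho<\eta,\ f_-<z<f_+\}$.

No point belongs to three closed balls with disjoint interiors. By compactness, there is $\ell>0$ such that, for $q$ in a neighborhood of $\cK$ in $\overline\cA$, the necks $\cN_\alpha^{4\ell}$ with $h_\alpha\le2\ell^2$ are disjoint and stay away from the other bubbles. Only such necks are considered. In them,
\[
\omega^2\simeq H\simeq h+\rho^2,\qquad\|1/\omega\|_{L^2(\cN^\eta)}\le C\eta .
\]
Outside the necks $\cN^\ell_\alpha$ with $h_\alpha\le\ell^2/2$, we have $\omega\ge c$.

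We also use the coordinates $(y,\theta)$, where $\theta=(z-f_-)/H\in(0,1)$. Then $dx=H\,dy\,d\theta$. Derivatives of a function $f$ in these coordinates satisfy $|\na_yf|\le C|\na f|$ and $|\pa_\theta f|\le H|\na f|$.

\begin{lemma}\label{lem_hardy}
For $q\in\cK$ and $f\in H^1(\Omega_q)$,
\begin{equation}\label{hardy}
\|f/\omega\|+\|f\|_{L^4}+\sum_i\|f\|_{L^2(\pa B_i)}\le C\|f\|_{H^1}.
\end{equation}
For $\eta\le\ell$, whenever the right-hand side is finite,
\begin{equation}\label{hardyloc}
\|f/\omega\|_{L^2(\cN^\eta)}\le C\|\na f\|_{L^2(\cN^{2\eta})}+C\|f/\omega\|_{L^2(\cN^{2\eta}\setminus\cN^\eta)} .
\end{equation}
\end{lemma}

\begin{proof}
If $g$ vanishes for large $\rho$, an integration by parts gives $\int g^2\rho\,d\rho\le\int(\pa_\rho g)^2\rho^3d\rho$. Applying this to $\chi(\rho/\eta)f$ at fixed $\theta$, and using $\rho^2\le CH$, we get \eqref{hardyloc}. The case $\eta=\ell$ bounds $\|f/\omega\|$. In a neck, the trace bound follows from
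\[
|f(y,f_\pm)|^2\le C\int\big(H^{-1}|f|^2+H|\pa_zf|^2\big)dz .
\]

For the $L^4$ bound, cut the neck into the cell $\{\rho<\eta\}$ with $\eta=\sqrt h$, and dyadic cells $\{\eta<\rho<2\eta\}$ with $\eta\ge\sqrt h$. On each cell, $\omega\simeq\eta$ and $(y/\eta,\theta)$ ranges over a fixed Lipschitz domain. The Sobolev embedding in that domain gives
\[
\|f\|_{L^4(\mathrm{cell})}^2\le C\|\na f\|^2_{L^2(\mathrm{cell})}+C\|f/\omega\|^2_{L^2(\mathrm{cell})},
\]
and we sum over the cells. Where $\omega\ge c$ the domain is uniformly smooth, and the estimates are classical.
\end{proof}

The next identity rests on a classical boundary formula, see \cite[Section 3.1]{Grisvard}. The subscript $\mathrm{tan}$ denotes the part tangent to the sphere.

\begin{lemma}\label{lem_korn}
For $q\in\overline\cA$ and $u\in V_q$, with $\xi[u]=(v_i,s_i)_i$,
\[
2\|\D u\|^2=\|\na u\|^2+\sum_i\Big(\frac1{r_i}\int_{\pa B_i}|(u-v_i)_{\mathrm{tan}}|^2+8\pi r_is_i^2\Big).
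\]
\end{lemma}

\begin{proof}
Let first $u$ be any $H^1$ field vanishing near the contact points, and let $g=u\cdot\n$. Integrating $\dv(u\cdot\na u-u\dv u)$, for smooth fields and then by density, we find
\[
2\|\D u\|^2-\|\na u\|^2-\|\dv u\|^2=\sum_i\int_{\pa B_i}\Big(\frac{|u_{\mathrm{tan}}|^2+2g^2}{r_i}-2u_{\mathrm{tan}}\cdot\na_{\mathrm{tan}}g\Big).
\]
For $u\in V_q$, we multiply $u$ by $1-\chi(\rho/\eta)$ in each neck where $h=0$. By \eqref{hardy}, the product tends to $u$ in $H^1$ as $\eta\to0$. The extra boundary term tends to zero, because $g$ is bounded and $\|\na\chi(\rho/\eta)\|_{L^2(\pa B_i\cap\overline{\cN^{2\eta}})}\le C$. So the formula holds for $u$.

Now $g=s_i+v_i\cdot\n$ and $\na_{\mathrm{tan}}g=(v_i)_{\mathrm{tan}}/r_i$. The mean value of $2g^2-|(v_i)_{\mathrm{tan}}|^2$ on the sphere is $2s_i^2$, which gives the result.
\end{proof}

\begin{lemma}\label{lem_dense}
For $q\in\overline\cA$, the space $C^\infty_{c,\sigma}(\Omega_q)$ of smooth, compactly supported, divergence-free fields is dense in the space of tangent fields, for the $L^2$ norm.
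\end{lemma}

\begin{proof}
A tangent field $w$ orthogonal to $C^\infty_{c,\sigma}(\Omega_q)$ is a gradient $\na p$ in $\Omega_q$. By \eqref{hardyloc}, $p/\omega$ is square integrable near the contact points. Cutting off $p$ as in the previous proof, we get functions $p_\eta$ vanishing near these points, with $\na p_\eta\to\na p$ in $L^2$. Each $p_\eta$ extends to $\R^3$ with a gradient in $L^2$, so $\langle w,\na p_\eta\rangle=0$ by \eqref{dil}. Hence $w=0$.
\end{proof}

\paragraph{Flux through a neck.}
In a neck, the boundary conditions on $u\in\Ld(\Omega_q)$ read $u_z-u_y\cdot\na f_\pm=g_\pm$. The functions $g_\pm(y)$ are smooth and linear in $\xi[u]$, and $g_+(0)-g_-(0)=a_\alpha[u]$. Let $\bar u=\int_0^1u_y\,d\theta$. Testing \eqref{dil} with functions of $y$, we find $\dv(H\bar u)=g_--g_+$ in the whole disc, even if $h=0$. A particular solution is
\begin{equation}\label{defU}
U=-\frac yH\int_0^1(g_+-g_-)(sy)\,s\,ds=a_\alpha[u]\,W+\frac{O(\rho^2)}H,\qquad W:=-\frac y{2H}.
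\end{equation}
Let $\bar u^\circ$ be the average of the fields $O^{-1}\bar u(O\,\cdot)$ over $O\in O(2)$. It is radial, and is determined by its flux through circles. It therefore coincides with the same average of $U$, so that
\begin{equation}\label{radial}
\bar u^\circ=a_\alpha[u]\,W+U',\qquad|U'|+\omega|\na U'|\le C|\xi[u]| .
\end{equation}
Since averaging is a contraction in $L^2(dy\,d\theta)$, we deduce
\begin{equation}\label{flux}
|a_\alpha[u]|\,\|W/\omega\|_{L^2(\cN^\eta)}\le C\|u/\omega\|_{L^2(\cN^\eta)}+C\eta\,|\xi[u]| .
\end{equation}
Note also that
\begin{equation}\label{log}
\|W/\omega\|^2_{L^2(\cN^\ell)}\simeq\|\omega^{-2}\|^2_{L^2(\cN^\ell)}\simeq1+|\log h| .
\end{equation}
In particular, $a_\alpha[u]=0$ if $u\in V_q$ and $h_\alpha=0$.

\subsection{Construction of test fields}

The three lemmas of this paragraph are proved in the appendices. For a field $\psi_q$ depending on $q$, we denote by $D_q\psi$ its derivative at fixed $x$.

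\begin{lemma}[cut-off]\label{lem_cut}
For $\eta\le\ell$, there is a linear map $w\mapsto w_\eta$ on tangent fields such that $w_\eta=0$ where $\omega<c\eta$, and $w_\eta=w$ where $\omega>C\eta$. If $\|\cdot\|_\eta$ denotes the $L^2$ norm on $\{\omega\le C\eta\}$, then
\[
\|w-w_\eta\|\le C\|w\|_\eta,\qquad\|w-w_\eta\|_{H^1}\le C\big(\|\na w\|_\eta+\|w/\omega\|_\eta\big).
\]
If $w$ is a tangent test field along a path with $|\dot q|\le L$, then also
\[
\|\omega\,\pa_t(w-w_\eta)\|\le C\big(\|\omega\,\pa_tw\|_\eta+\|\na w\|_\eta+\|w/\omega\|_\eta\big).
\]
\end{lemma}

We next introduce the ALE field
\[
b_q\xi=\sum_i\varphi_i\Big(v_i+s_i\frac{x-x_i}{r_i}\Big),\qquad\varphi_i=\chi\Big(\frac{4d_i}{r_*}\Big)\prod_{j\ne i}\frac{d_j}{d_i+d_j},
\]
and the map $\Theta_{\bar q,q}=\mathrm{Id}+b_{\bar q}(q-\bar q)$. Note that $\varphi_i=1$ on $B_i$, and $\varphi_i=0$ on the other bubbles.

\begin{lemma}[transport]\label{lem_transport}
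Let $\bar q,q\in\cK$ and $0<\eta\le1$, with $|q-\bar q|\le c\eta^2$. Then $\Theta=\Theta_{\bar q,q}$ is a smooth diffeomorphism from $\Omega_{\bar q}\cap\{\omega_{\bar q}>\eta/2\}$ onto a subset of $\Omega_q$ containing $\Omega_q\cap\{\omega_q>\eta\}$. If $w\in V_{\bar q}$ is tangent and vanishes where $\omega_{\bar q}<\eta$, its Piola transform
\[
\cS_qw=\Big(\frac{D\Theta\,w}{\det D\Theta}\Big)\circ\Theta^{-1}
\]
is a tangent field of $V_q$. With $C$ independent of $\eta$,
\[
\|\cS_qw\|_{H^1}+\|\omega\,D_q\cS_qw\|\le C\|w\|_{H^1}.
\]
Moreover, $\cS_qw$ depends continuously on $q$ in $L^2\cap L^4$, and so do $\na\cS_qw$ and $D_q\cS_qw$ in $L^2$.
\end{lemma}

\begin{lemma}[lifting]\label{lem_lift}
For $q\in\cK$ there are linear maps $\Phi_q:\R^{4N}\to\Ld(\Omega_q)$ with $\xi[\Phi_q\xi]=\xi$, such that $q\mapsto\Phi_q\xi$ is continuous in $L^2$. The field $\Phi_q\xi$ is smooth in $(q,x)$ where $\omega>0$, and each of its derivatives is $O(\omega^{-m}(1+|x|)^{-2}|\xi|)$ for some $m$.

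Let $h_\alpha\le\ell^2$, $|\xi|,|\xi'|\le1$, $a=\na h_\alpha\cdot\xi$ and $a'=\na h_\alpha\cdot\xi'$. Then in $\cN^\ell_\alpha$,
\begin{equation}\label{lift}
\begin{gathered}
\Phi_q\xi=aW+O(1),\qquad\na\Phi_q\xi=a\,\mathsf M+O(\omega^{-1}),\\
D_q(\Phi_q\xi)\cdot\xi'=aa'\,\pa_hW+O(\omega^{-2}),
\end{gathered}
\end{equation}
where $\mathsf M$ is the block diagonal matrix $\mathrm{diag}(\na W,-\dv W)$.
\end{lemma}

Note that $|\mathsf M|\le C\omega^{-2}$ and $|\pa_hW|=|W|/H$.

\subsection{The contribution of a neck}\label{sec_neck}

For $u\in V_q$ and a field $\psi=\psi_q$, we set
\[
\cL(q,u;\psi)=\big\langle u,\ D_q\psi\cdot\xi[u]+u\cdot\na\psi\big\rangle-2\nu\langle\D u,\D\psi\rangle-\na P(q)\cdot\xi[\psi].
\]
Let $\zeta_\alpha=\chi(2h_\alpha/\ell^2)$. We denote by $\cL^\eta$ the same expression with the weight $1-\sum_\alpha\zeta_\alpha1_{\cN_\alpha^\eta}$ inserted in the space integrals. The \emph{principal value} of $\int\cL\,dt$, and likewise of $\cF$, is the limit of these truncated integrals as $\eta\to0$. For $\psi=\Phi_q\xi$, Lemma \ref{lem_lift} gives
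\begin{equation}\label{outer}
|\cL^\eta|\le C_\eta(1+\|u\|)(1+\|u\|_{H^1})\,|\xi| .
\end{equation}
Finally, $\cL_\alpha^{\eta',\eta}$ denotes $\zeta_\alpha$ times the part of the space integrals of $\cL$ taken over $\cN_\alpha^\eta\setminus\cN_\alpha^{\eta'}$.

\begin{lemma}\label{lem_neck}
Let $u\in V_q$ and $\psi=\Phi_q\xi$, with $|\xi[u]|,|\xi|\le L$. Let $0\le\eta'<\eta\le\ell$, with $\eta'>0$ if $h_\alpha=0$. Then
\[
\cL_\alpha^{\eta',\eta}=a_\alpha[\psi]\,\cI_\alpha-D_q\big(a_\alpha[\psi]\,G_\alpha\big)\cdot\xi[u]+O\big(\eta(1+\|u\|_{H^1}^2)\big).
\]
Here $\cI_\alpha$ does not depend on $\xi$, and
\begin{equation}\label{Ibound}
|\cI_\alpha|\le C_0\,\zeta_\alpha\|u/\omega\|^2_{L^2(\cN_\alpha^\eta)}+C\eta^2,
\end{equation}
with $C_0$ depending only on $\cK$. The function $G_\alpha(q)$ is continuous and $|G_\alpha|\le C\eta$. It is smooth for $h_\alpha>0$, with derivatives bounded by negative powers of $h_\alpha$, and it is smooth up to $h_\alpha=0$ if $\eta'>0$.
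\end{lemma}

\begin{proof}
Let $\cN=\cN^\eta\setminus\cN^{\eta'}$. By \eqref{hardy} and $\|1/\omega\|_{L^2(\cN)}\le C\eta$,
\begin{equation}\label{subcrit}
\int_{\cN}\Big(\frac{|u|}{\omega^2}+\frac{|u|^2+|\na u|}\omega\Big)\le C\eta\,(1+\|u\|_{H^1}^2).
\end{equation}
This takes care of the remainders in \eqref{lift}. The main inertial terms give $a_\alpha[\psi]\,\cI_\alpha$, where
\[
\cI_\alpha=\zeta_\alpha\int_\cN\big(a_\alpha[u]\,u_y\cdot\pa_hW+u\cdot\mathsf Mu\big).
\]
The bound \eqref{Ibound} follows from the Cauchy-Schwarz inequality and \eqref{flux}.

We turn to the viscous term. As $\dv u=0$, we have $\D u:\mathsf M=\na_yu_y:\Sigma$, where $\Sigma=\na W+(\dv W)\,\mathrm{Id}$ and $\na_y$ is taken at fixed $z$. Moreover,
\[
\int\na_yu_y\,dz=H\na\bar u+O\Big(\rho\int|\pa_zu|\,dz\Big).
\]
Up to an error controlled by \eqref{subcrit}, $\int_\cN\D u:\mathsf M$ is thus equal to $\int H\,\Sigma:\na\bar u\,dy$. By the symmetry of $\Sigma$ under $O(2)$, we may replace $\bar u$ by $\bar u^\circ$ in this integral. Then \eqref{radial} yields
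\[
2\int_\cN\D u:\D\psi=a_\alpha[\psi]\,a_\alpha[u]\,\mathcal R+O\big(\eta(1+\|u\|_{H^1}^2)\big),
\]
where
\[
\mathcal R(h,R)=2\int_{\eta'<\rho<\eta}H\big(|\na W|^2+(\dv W)^2\big)dy .
\]
We have $\mathcal R+|\na_R\mathcal R|\le C\log(1+\eta^2/h)\le C\eta/\sqrt h$. Hence
\[
G_\alpha=\nu\int_0^h\chi(2h'/\ell^2)\,\mathcal R(h',R)\,dh'
\]
satisfies $|G_\alpha|+|\na_RG_\alpha|\le C\eta$. It follows that
\[
\nu\zeta_\alpha a_\alpha[\psi]a_\alpha[u]\mathcal R=D_q(a_\alpha[\psi]G_\alpha)\cdot\xi[u]+O(\eta).\qedhere
\]
\end{proof}

Let $(q,u)$ satisfy i) and ii) of Definition \ref{def}. Since $\xi[u]=\dot q$, the term involving $G_\alpha$ is a time derivative. The lemma with $\eta'>0$ then shows that $\int_0^t\cL^\eta(q,u;\Phi_q\xi)$ is a Cauchy family as $\eta\to0$, locally uniformly in $t$. So the principal values exist.

\section{Approximate solutions and compactness}\label{sec_approx}

\subsection{Construction of approximate solutions}

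Let $\eps>0$ be small and $\tau=e^{-1/\eps}$, so that $\tau\eps^{-m}\to0$ for every $m$. We choose $r_*$ such that $P(q)\le E_0+1$ implies $r_i\ge2r_*$. Let $q^0$ be obtained from $q_0$ by decreasing all radii by $\eps$, and let $\hat u^0=u_0$.

Assume that we know $q^k$, with all $h_\alpha(q^k)\ge\eps$, and $\hat u^k\in L^2(\Omega_{q^k})$. For $u,\psi\in V_{q^k}$, we set $\beta=u-b_{q^k}\xi[u]$ and
\[
\mathcal B(u)\psi=\langle u-\hat u^k,\psi\rangle-\tau\big\langle u,\beta\cdot\na\psi+\tfrac12(\dv\beta)\psi\big\rangle+2\nu\tau\langle\D u,\D\psi\rangle+\tau\na P(q^k)\cdot\xi[\psi].
\]
As $\beta\cdot\n=0$, the second term vanishes for $\psi=u$. For fixed $\psi$, it is weakly sequentially continuous in $u$. With Lemma \ref{lem_korn}, this shows that $\mathcal B$ is bounded, coercive and pseudo-monotone on $V_{q^k}$. For such an operator, the variational inequality on a nonempty closed convex set has a solution \cite[Chapter 2, Theorem 8.2]{Lions}. We apply this to the set
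\[
\{u\in V_{q^k}:\ h_\alpha(q^k)+\tau a_\alpha[u]\ge\eps\quad\forall\alpha\},
\]
which contains $0$. By Farkas' lemma, we obtain $u^k$ in this set and $\lambda^k_\alpha\ge0$ such that
\begin{equation}\label{step}
\mathcal B(u^k)\psi=\sum_\alpha\lambda_\alpha^k\,a_\alpha[\psi]\quad\forall\psi\in V_{q^k},\qquad\lambda^k_\alpha\big(h_\alpha(q^k)+\tau a_\alpha[u^k]-\eps\big)=0 .
\end{equation}
We then set $q^{k+1}=q^k+\tau\xi[u^k]$. Since $h_\alpha$ is convex, $h_\alpha\ge\eps$ on the segment $[q^k,q^{k+1}]$. Finally, with $\Theta=\Theta_{q^k,q^{k+1}}$, we set
\[
\hat u^{k+1}=\big(u^k/\sqrt{\det D\Theta}\,\big)\circ\Theta^{-1},\qquad\text{so that }\|\hat u^{k+1}\|=\|u^k\| .
\]

Let us check that the iteration can be continued. Let $E^k=\frac12\|\hat u^k\|^2+P(q^k)$, and assume $E^k\le E_0+1$. By \eqref{step}, $\lambda_\alpha^ka_\alpha[u^k]\le0$. Taking $\psi=u^k$, we get
\[
\tfrac12\|u^k\|^2+2\nu\tau\|\D u^k\|^2+\tau\na P(q^k)\cdot\xi[u^k]\le\tfrac12\|\hat u^k\|^2 .
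\]
With Lemma \ref{lem_speed}, this gives $|\xi[u^k]|\le L$, and then
\begin{equation}\label{denergy}
E^{k+1}+2\nu\tau\|\D u^k\|^2\le E^k+C\tau^2,
\end{equation}
where $L$ and $C$ do not depend on $k$ or $\eps$. As $\omega^2\ge\eps$ and $L\tau\ll\eps$, Lemma \ref{lem_transport} shows that $\Theta$ is a diffeomorphism from $\Omega_{q^k}$ onto $\Omega_{q^{k+1}}$. By induction, for any $T$ and for $\eps$ small enough, the scheme runs beyond time $T$, and the $q^k$ stay in a compact set $\cK$ independent of $\eps$.

We define $(q^\eps,u^\eps)=(q^k,u^k)$ on $(k\tau,(k+1)\tau]$, and $(q^\eps,u^\eps)(0)=(q^0,u_0)$. We also set $\lambda_\alpha^\eps=\sum_k\lambda_\alpha^k\delta_{k\tau}$. By \eqref{denergy} and Lemma \ref{lem_korn}, $u^\eps$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.

\begin{proposition}\label{prop_cons}
Let $\psi_q$ be a lifting $\Phi_q\xi$, a transported field $\cS_qw$, or a fixed field of $C^\infty_{c,\sigma}$. In the last two cases, consider only time intervals on which $\psi_{q^\eps}$ is defined, with support in a region $\{\omega\ge c\}$ of $\overline{\Omega_{q^\eps}}$. Then, uniformly in $0\le s<t\le T$,
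\begin{equation}\label{approx}
\Big[\langle u^\eps,\psi_{q^\eps}\rangle\Big]_s^t=\int_s^t\cL(q^\eps,u^\eps;\psi)+\sum_\alpha\int_{[s,t)}a_\alpha[\psi]\,d\lambda_\alpha^\eps+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $p^k=\langle\hat u^k,\psi_{q^k}\rangle$, $\xi^k=\xi[u^k]$, $b=b_{q^k}\xi^k$ and $\Theta_\sigma=\mathrm{Id}+\sigma b$. The function
\[
g(\sigma)=\big\langle u^k,\ \sqrt{\det D\Theta_\sigma}\ \psi_{q^k+\sigma\xi^k}\circ\Theta_\sigma\big\rangle
\]
satisfies $g(0)=\langle u^k,\psi_{q^k}\rangle$, $g(\tau)=p^{k+1}$, and
\[
g'(0)=\big\langle u^k,\ D_q\psi\cdot\xi^k+b\cdot\na\psi+\tfrac12(\dv b)\psi\big\rangle .
\]
We claim that $|g'|\le C\eps^{-m}$ and $|g''|\le C\eps^{-m}\|u^k\|_{H^1}$ for some $m$. This is clear for the smooth families. For $\cS_qw$, we have $g=\langle u^k,M_\sigma\,w\circ Y_\sigma\rangle$, where $M_\sigma$ and the diffeomorphism $Y_\sigma$ are smooth, with derivatives $O(\eps^{-m})$. We differentiate once, change variables by $Y_\sigma$, and differentiate again. The second derivative then falls on $u^k$ instead of $w$, and the claim follows.

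Adding \eqref{step} to the Taylor expansion of $g$, the terms in $b$ cancel, and
\[
p^{k+1}-p^k=\tau\cL(q^k,u^k;\psi)+\sum_\alpha\lambda_\alpha^ka_\alpha[\psi]+O\big(\tau^2\eps^{-m}\|u^k\|_{H^1}\big).
\]
We sum over $k$. The endpoints create no further error in the limit. Indeed, $\tau\|u^k\|_{H^1}^2\le C$, and $|\cL|\le C\eps^{-m}(1+\|u^k\|_{H^1}^{3/2})$ by the Gagliardo-Nirenberg inequality. So a single term $\tau\cL$ is $o(1)$.
\end{proof}

\subsection{Compactness}

We extract subsequences without mention, and use a diagonal argument in $T$. By Ascoli's theorem, $q^\eps$ converges locally uniformly to an $L$-Lipschitz path $q$ in $\overline\cA$, with $q(0)=q_0$.

Let $\psi=\Phi_q\xi$. We apply Lemma \ref{lem_neck} with $\eta'=0$, writing $\cI_\alpha^\eta$ and $G_\alpha^\eta$ for the corresponding terms. A Taylor expansion of $a_\alpha[\psi]G^\eta_\alpha$ between $q^k$ and $q^{k+1}$ gives, along $(q^\eps,u^\eps)$,
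\begin{equation}\label{split}
\begin{aligned}
\int_s^t\cL={}&\int_s^t\Big(\cL^\eta+\sum_\alpha a_\alpha[\psi]\,\cI_\alpha^\eta+O\big(\eta(1+\|u^\eps\|_{H^1}^2)\big)\Big)\\
&-\sum_\alpha\Big[a_\alpha[\psi]\,G_\alpha^\eta\Big]_s^t+o(1).
\end{aligned}
\end{equation}
For fixed $\eta$, the integrand on the right is bounded in $L^1(0,T)$.

\paragraph{The multipliers.}
Take $v_i=0$ and $s_i=-1$ for all $i$. Then $a_\alpha[\psi]=2$ for all $\alpha$, and \eqref{approx}, \eqref{split} give $\sum_\alpha\lambda^\eps_\alpha([0,T))\le C$. Hence $\lambda^\eps_\alpha\rightharpoonup\lambda_\alpha\ge0$. If $\lambda_\alpha^k>0$, then $h_\alpha(q^k)\le\eps+C\tau$. So $\lambda_\alpha$ is carried by $\{h_\alpha(q)=0\}$.

\paragraph{Weak convergence at each time.}
By \eqref{approx} and \eqref{split}, the function $\langle u^\eps,\Phi_{q^\eps}\xi\rangle$ is the sum of a sequence bounded in $BV$ and of a uniformly convergent one. By Helly's theorem, we may assume that it converges at every time. The same holds for $\langle u^\eps,w\rangle$ on each rational time interval during which the support of $w$ stays in the fluid. Here $w$ runs over a countable family of $C^\infty_{c,\sigma}$, chosen dense for each finite union of rational balls.

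For $t>0$, any weak accumulation point of $u^\eps(t)$ satisfies \eqref{dil}, hence belongs to $\Ld(\Omega_{q(t)})$. By Lemma \ref{lem_dense}, it is determined by the limits above. Thus, for every $t$,
\[
u^\eps(t)\rightharpoonup u(t)\ \text{ in }L^2,\qquad\xi[u^\eps(t)]\to\xi[u(t)]\quad(t>0).
\]
It follows that $\dot q=\xi[u]$ a.e., and that $\na u^\eps\rightharpoonup\na u$ in $L^2_tL^2_x$. Points i), ii) and iv) of Definition \ref{def} hold, the last one by \eqref{denergy} and lower semicontinuity.

\paragraph{Strong convergence.}
Let $I\times B$ be a cylinder whose closure lies in the space-time fluid domain. Then $u^\eps\to u$ in $L^2(I;H^{-1}(B))$ by dominated convergence, and so in $L^2(I\times B)$ by interpolation. The $L^2_tL^4_x$ bound from \eqref{hardy} extends this convergence to all bounded subsets of $(0,T)\times\R^3$.

We now show that no energy escapes to infinity. Let $M$ be so large that $B(0,M)$ contains the supports of all the $\varphi_i$ up to time $T$. Set $\chi_M=1-\chi(|x|/M)$, $K=(-\Delta)^{-1}\curl$, and
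\[
\Pi\phi=\curl(\chi_MK\phi)=\chi_M\mathbb P\phi+\na\chi_M\times K\phi,
\]
where $\mathbb P$ is the Leray projector of $\R^3$. The operator $\Pi$ is bounded on $L^2$, uniformly in $M$. If $f$ is divergence-free for $|x|>M$, its adjoint satisfies $\Pi^*f=\chi_Mf+f'$, where
\[
f'=\na(-\Delta)^{-1}(\na\chi_M\cdot f)+K(f\times\na\chi_M).
\]
By Sobolev's inequality, $\|f'\|\le C\|f\|_{L^2(M<|x|<2M)}$ and $\|\na f'\|\le C\|f\|/M$. Moreover, $\|\na(\na\chi_M\times K\phi)\|\le C\|\phi\|/M$. Therefore $\psi=\Pi\Pi^*u^k$ is a tangent field supported in $\{|x|\ge M\}$, and
\[
\|\na\psi-\na(\chi_M^2u^k)\|\le C/M .
\]
We use it in \eqref{step}, noting that $\hat u^k=u^{k-1}$ and $\beta=u^k$ in that region (with $u^{-1}=u_0$). We have
\[
\langle u^k,u^k\cdot\na(\chi_M^2u^k)\rangle=\tfrac12\int|u^k|^2u^k\cdot\na\chi_M^2,\qquad\D u^k:\D(\chi_M^2u^k)\ge-\frac CM|u^k||\na u^k| .
\]
Hence
\[
\|\Pi^*u^k\|^2\le\|\Pi^*u^{k-1}\|^2+\frac{C\tau}M\big(1+\|u^k\|_{H^1}^2\big).
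\]
After summation, for $t\le T$,
\[
\|u^\eps(t)\|_{L^2(|x|>2M)}\le C\|u_0\|_{L^2(|x|>M)}+C\|u^\eps(t)\|_{L^2(M<|x|<2M)}+CM^{-1/2}.
\]
Together with the local convergence, this proves
\begin{equation}\label{strong}
u^\eps\to u\quad\text{in }L^2((0,T)\times\R^3).
\end{equation}

\subsection{The limit equation}

On a region $\{\omega\ge c\}$, $u^\eps$ is bounded in $L^2_tL^6_x$, so the convergence \eqref{strong} holds in $L^2_tL^4_x$. By Lemma \ref{lem_transport}, we can pass to the limit in \eqref{approx} for $\psi=\cS_qw$:
\begin{equation}\label{limS}
\Big[\langle u,\cS_qw\rangle\Big]_s^t=\int_s^t\cL(q,u;\cS_qw).
\end{equation}

For the liftings, the term $\int_s^t\cL^\eta$ passes to the limit at fixed $\eta$. For $\eta=2^{-j}\ell$, $j\ge0$, we may assume that, as measures in time,
\[
\cI_\alpha^\eta(q^\eps,u^\eps)\,dt\rightharpoonup\kappa_\alpha^\eta,\qquad\zeta_\alpha\|u^\eps/\omega\|^2_{L^2(\cN_\alpha^\eta)}\,dt\rightharpoonup\mathfrak m_\alpha^\eta .
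\]
The measures $\mathfrak m_\alpha^\eta$ decrease to some $\mathfrak m_\alpha$ as $\eta\to0$. By the $L^4$ bound, $\mathfrak m_\alpha$ is carried by $\{h_\alpha(q)=0\}$. By \eqref{Ibound}, a subsequence of $\kappa^\eta_\alpha$ converges weakly to some $\kappa_\alpha$, with $|\kappa_\alpha|\le C_0\mathfrak m_\alpha$. It also converges on intervals, being dominated by $C(\mathfrak m^\ell_\alpha+dt)$. We define
\begin{equation}\label{defmu}
\mu_\alpha=\lambda_\alpha+\kappa_\alpha,\qquad\text{so that }\ \mu_\alpha^-\le C_0\,\mathfrak m_\alpha .
\end{equation}
We let $\eps\to0$ and then $\eta\to0$ in \eqref{approx} and \eqref{split}. For $t$ outside a countable set,
\begin{equation}\label{limPhi}
\langle u(t),\Phi_{q(t)}\xi\rangle-\langle u_0,\Phi_{q_0}\xi\rangle=\mathrm{p.v.}\!\int_0^t\cL(q,u;\Phi_q\xi)+\sum_\alpha\int_{[0,t)}\na h_\alpha(q)\cdot\xi\,d\mu_\alpha .
\end{equation}
An integration by parts in time gives \eqref{force}.

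It remains to prove that $\cF(\psi)=0$ for a general test field. We proceed in three steps.

\emph{Step 1: tangent fields vanishing where $\omega<\eta$.} By a partition of unity, we may assume that the time support is a short interval $I$, on which $|q(t)-\bar q|\ll\eta^2$ for some $\bar q$. Then $\psi=\cS_{q(t)}\tilde\psi(t)$ with $\tilde\psi\in L^\infty(I;Y)\cap H^1(I;L^2)$. Here $Y$ is the space of tangent fields of $V_{\bar q}$ that vanish where $\omega_{\bar q}<\eta/2$.

By \eqref{limS}, $\cF(\psi)=0$ when $\tilde\psi$ is piecewise affine in time with values in $Y$. After mollification in time, such fields approximate $\tilde\psi$ in $L^4(I;Y)\cap H^1(I;L^2)$. The functional is continuous for this norm, because $u\in L^{8/3}_tL^4_x$ away from the contact points.

\emph{Step 2: tangent fields.} By Step 1, $\cF(\psi_\eta)=0$. By \eqref{hardy},
\[
|\cF(\psi-\psi_\eta)|\le C\|(\psi-\psi_\eta)(0)\|+C\int(1+\|u\|_{H^1})\|\omega\pa_t(\psi-\psi_\eta)\|+(1+\|u\|_{H^1}^2)\|\psi-\psi_\eta\|_{H^1}.
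\]
This tends to zero by Lemma \ref{lem_cut} and dominated convergence.

\emph{Step 3: general fields.} Let $\xi(t)=\xi[\psi(t)]$. The proof of Lemma \ref{lem_speed} expresses $\xi$ by integrals of $\psi$ over regions away from the contact points, which move by similarities. Hence $\xi\in H^1(0,T)$. By \eqref{flux} and \eqref{log},
\[
|a_\alpha[\psi]|^2(1+|\log h_\alpha|)\le C\quad\text{for a.e. $t$ such that }h_\alpha\le\ell^2 .
\]
By continuity, $a_\alpha[\psi]=0$ at every time where $h_\alpha=0$. With \eqref{lift}, the same bound shows that $\Phi_q\xi$ is a test field. So the principal value in \eqref{force} is an ordinary integral, and $\cF(\Phi_q\xi)=0$. Finally, $\psi-\Phi_q\xi$ is tangent, and Step 2 applies.

Thus $(q,u)$ is a weak solution on $[0,\infty)$.

\section{Energy defect and sign of the contact forces}\label{sec_sign}

In view of \eqref{defmu}, the next two propositions complete the proofs of Theorems \ref{thm_global} and \ref{thm_force}.

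\begin{proposition}
There is a measure $\mathfrak e\ge0$ satisfying \eqref{balance}, and $\mathfrak m_\alpha\le C\mathfrak e$ on $[0,T)$.
\end{proposition}

\begin{proof}
Let $\mathfrak d$ be the weak limit of $\|\na u^\eps-\na u\|^2dt$. Then $\|\na u^\eps\|^2dt\rightharpoonup\|\na u\|^2dt+\mathfrak d$.

Pull back each sphere to the unit sphere by a similarity. By \eqref{strong} and the $H^1$ bound, the traces of $u^\eps$ converge in $L^2$, locally away from the contact points. The boundary terms of Lemma \ref{lem_korn} are therefore lower semicontinuous. So the weak limit of $2\|\D u^\eps\|^2dt$ is at least $2\|\D u\|^2dt+\mathfrak d$.

By \eqref{strong}, we may assume that the approximate energy converges to $E(t)$ for a.e.\ $t$. Summing \eqref{denergy} between two such times, or from time $0$, we find that
\[
t\mapsto E_0-E(t)-2\nu\int_0^t\|\D u\|^2-\nu\,\mathfrak d([0,t])
\]
agrees a.e.\ with a nonnegative nondecreasing function. This gives \eqref{balance}, with $\mathfrak e\ge\nu\mathfrak d$.

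Finally, we apply \eqref{hardyloc} to $u^\eps$, and use \eqref{strong} on $\cN^{2\eta}\setminus\cN^\eta$. We get
\[
\mathfrak m_\alpha^\eta\le C\mathfrak d+C\zeta_\alpha\Big(\|\na u\|^2_{L^2(\cN^{2\eta}_\alpha)}+\|u/\omega\|^2_{L^2(\cN^{2\eta}_\alpha)}\Big)dt .
\]
Letting $\eta\to0$, we conclude that $\mathfrak m_\alpha\le C\mathfrak d$.
\end{proof}

\begin{proposition}
The measure $\mathfrak e$ is singular with respect to Lebesgue measure.
\end{proposition}

\begin{proof}
Almost every $t_0$ has the following properties.
\begin{itemize}
\item The identities \eqref{balance} and \eqref{limPhi} hold at $t_0$, $u(t_0)\in V_{q(t_0)}$, and $\xi_0:=\xi[u(t_0)]=\dot q(t_0)$.
\item It is a Lebesgue point, in quadratic mean, of $t\mapsto(\na u,u/\omega,u)\in L^2\times L^2\times L^4$.
\item With $I=[t_0,t_0+\delta]$, one has $|\mu_\alpha|(I)=O(\delta)$, and $\mathfrak e(I)/\delta$ has a limit as $\delta\to0$.
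\end{itemize}
We fix such a $t_0$ and show that this limit is zero. We take $\delta$ such that \eqref{balance} and \eqref{limPhi} also hold at $t_0+\delta$. Constants may depend on $t_0$.

\emph{Step 1: a comparison field.} Let $\bar q=q(t_0)$. Only the pairs in contact at $t_0$ matter, since the other gaps stay bounded from below on $I$. For these pairs $\na h_\alpha(\bar q)\cdot\xi_0=0$, so that
\begin{equation}\label{small}
h_\alpha(q(t))=O(\delta),\qquad\na h_\alpha(q(t))\cdot\xi_0=O(\delta)\qquad\text{on }I.
\end{equation}
By \eqref{lift}, the tangent field $w=u(t_0)-\Phi_{\bar q}\xi_0$ belongs to $V_{\bar q}$. Let $\eta^2=\Lambda\delta$, with $\Lambda$ fixed and large enough for Lemma \ref{lem_transport} to apply to $w_\eta$ on $I$. We set
\[
v=\Phi_{q(t)}\xi_0+\cS_{q(t)}w_\eta,\qquad v'=v_1+\cS_{q(t)}w_\eta,
\]
where $v_1$ is $\Phi_{q(t)}\xi_0$ multiplied by $1-\chi(\rho/\eta)$ in the necks of these pairs. By \eqref{lift} and \eqref{small},
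\begin{equation}\label{v1}
|v_1|+\omega|\na v_1|+\omega^2|\pa_tv_1|\le C .
\end{equation}
With Lemmas \ref{lem_cut} and \ref{lem_transport}, this gives $\|v'\|_{H^1}+\|\omega\pa_tv'\|\le C$. Moreover, as $\delta\to0$,
\begin{equation}\label{vconv}
(\na v',v'/\omega,v')(t)\to(\na u,u/\omega,u)(t_0)\quad\text{in }L^2\times L^2\times L^4,
\end{equation}
uniformly for $t\in I$. Indeed, for $v_1$, the convergence is smooth outside necks $\cN^{\eta_1}$ of fixed size, and \eqref{v1} makes the contribution of these necks small with $\eta_1$. For $\cS_qw_\eta$, we write $w_\eta=w_{\eta_1}+(w_\eta-w_{\eta_1})$. We then use the continuity in Lemma \ref{lem_transport} for the first term, and its uniform bound for the second.

\emph{Step 2: a lower bound for the energy.} Let $\tilde E=\langle u,v\rangle-\frac12\|v\|^2+P(q)$, so that $E-\tilde E=\frac12\|u-v\|^2\ge0$. At time $t_0$, Lemma \ref{lem_cut} gives $\|u-v\|=\|w-w_\eta\|\le C\eta\|w/\omega\|_\eta=o(\sqrt\delta)$. Hence
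\[
E(t_0+\delta)-E(t_0)\ge\big[\tilde E\big]_{t_0}^{t_0+\delta}-o(\delta).
\]

We compute the increment of $\langle u,v\rangle$ by \eqref{limS} and \eqref{limPhi}. By \eqref{small}, the contact forces contribute $O(\delta^2)$. By Lemma \ref{lem_neck} and \eqref{small}, the contribution of $\Phi_q\xi_0$ in the necks $\cN^{2\eta}$ is $O(\delta^2+\eta\delta)$. That of $v_1$ is $O(\eta\delta)$, by \eqref{v1} and \eqref{subcrit}. So we may replace $v$ by $v'$ in the space integrals:
\[
\big[\langle u,v\rangle\big]_{t_0}^{t_0+\delta}=\int_I\Big(\langle u,\pa_tv'+u\cdot\na v'\rangle-2\nu\langle\D u,\D v'\rangle-\na P(q)\cdot\xi_0\Big)+o(\delta).
\]

Next, $v-v'$ is supported in the necks $\cN^{2\eta}$, and is $O(1+\delta/\omega)$ there. So $\|v-v'\|\le C\eta^2$. The $L^2$ norm of $v'$ on these necks is $O(\eta)$ by \eqref{hardy}. Thus $\|v\|^2=\|v'\|^2+O(\eta^3)$. Since $v'$ vanishes near the contact points, the Reynolds transport formula gives
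\[
\big[\tfrac12\|v\|^2\big]_{t_0}^{t_0+\delta}=\int_I\langle v',\pa_tv'+u\cdot\na v'\rangle+o(\delta).
\]
Finally, $\int_I\na P(q)\cdot(\dot q-\xi_0)=o(\delta)$. Altogether,
\[
E(t_0+\delta)-E(t_0)\ge\int_I\Big(\langle u-v',\pa_tv'+u\cdot\na v'\rangle-2\nu\langle\D u,\D v'\rangle\Big)-o(\delta).
\]

The first term in the integral is bounded by $C\|(u-v')/\omega\|+C\|u-v'\|_{L^4}\|u\|_{L^4}$. By \eqref{vconv} and the Lebesgue point property, its integral is $o(\delta)$. For the same reason, the second term contributes $-2\nu\int_I\|\D u\|^2+o(\delta)$. Comparing with \eqref{balance}, we find $\mathfrak e(I)=o(\delta)$.
\end{proof}

\begin{remark}\label{rem_atom}
By \eqref{limS}, \eqref{limPhi} and Lemma \ref{lem_dense}, $u$ has weak one-sided essential limits at each $t>0$. Their difference $[u]$ satisfies $\langle[u],\psi\rangle=\sum_\alpha\mu_\alpha(\{t\})\,a_\alpha[\psi]$ for all $\psi\in\Ld(\Omega_{q(t)})$. Suppose that only the pair $\alpha$ is in contact at time $t$. Then $\|[u]\|^2=\mu_\alpha(\{t\})\,a_\alpha[[u]]$, and $a_\alpha[[u]]\ge0$ because $h_\alpha\ge0$. Hence $\mu_\alpha(\{t\})\ge0$. At the collision of Theorem \ref{thm_coll} the velocity must jump, so this atom is positive.
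\end{remark}

\section{Collisions in finite time}\label{sec_coll}

We prove Theorem \ref{thm_coll}. Let $\cK$ be a small compact neighborhood of $\bar q$ in $\overline\cA$, and take $\ell$ so small that only the neck $\alpha$ is involved. By \eqref{Ibound} and \eqref{hardy}, there is $C_1$ depending only on $\cK$ such that
\[
|\cI_\alpha|\le C_1\|u\|_{H^1}^2+C\eta^2 .
\]
We set $c_*=1/(2C_1)$.

Let $\bar\xi=\xi[\bar u]$ and $\delta>0$. By Lemma \ref{lem_dense}, there is $w\in C^\infty_{c,\sigma}(\Omega_{\bar q})$ such that $\|\bar u-\Phi_{\bar q}\bar\xi-w\|\le\delta$. Consider any weak solution with data close to $(\bar q,\bar u)$. By Lemma \ref{lem_speed} and the energy inequality, $|\dot q|\le L$, with $L$ independent of the solution. So there is $t_1>0$, independent of the solution, such that on $[0,t_1]$ the path $q$ stays in $\cK$, the support of $w$ stays in the fluid, and $|\na h_\alpha(q)\cdot\bar\xi|\le2|\bar a|$.

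Let $v(t)=\Phi_{q(t)}\bar\xi+w$. Before the first contact, $v$ becomes a test field once it is cut off in time. By iii) of Definition \ref{def}, \eqref{outer} and Lemma \ref{lem_neck} with $\eta'=0$, we have for a.e.\ $t\le t_1$ before the first contact,
\[
\big|\langle u(t),v(t)\rangle-\langle u_0,v(0)\rangle\big|\le2C_1|\bar a|\int_0^t\|\na u\|^2+C\eta+C_{\eta,w}\sqrt t .
\]
On the other hand, the energy inequality and Lemma \ref{lem_korn} give
\[
\tfrac12\|u(t)\|^2+\nu\int_0^t\|\na u\|^2\le\tfrac12\|u_0\|^2+Ct .
\]
Since $2C_1|\bar a|\le\nu$, we obtain
\[
\|u(t)-v(t)\|^2\le\|u_0-v(0)\|^2+\|v(t)\|^2-\|v(0)\|^2+C\eta+C_{\eta,w}\sqrt t .
\]
Recall that $q\mapsto\Phi_q\bar\xi$ is continuous in $L^2$. We first choose $\eta$ small, and then reduce $t_1$ and the neighborhood of $(\bar q,\bar u)$, so that the right-hand side is at most $4\delta^2$. Lemma \ref{lem_speed} then gives $|\dot q-\bar\xi|\le C\delta$.

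If $\delta$ was chosen small enough, and $\cK$ is visited only close enough to $\bar q$, which the choice of $t_1$ and of the neighborhood ensures, it follows that $\frac d{dt}h_\alpha(q)\le\bar a/2$. This holds a.e.\ on $[0,t_1]$ before the first contact. For data close enough to $(\bar q,\bar u)$, we also have $2h_\alpha(q_0)/|\bar a|<t_1$. So $h_\alpha$ vanishes at a time $t_c\le2h_\alpha(q_0)/|\bar a|$. This proves Theorem \ref{thm_coll}.

\appendix

\section{The ALE map}

\textbf{Proof of Lemma \ref{lem_transport}.}
In the neck $\{i,j\}$, we have $|\na(d_i+d_j)|\le C\omega$. It follows that, in $\Omega_{\bar q}$,
\[
|\na\varphi_i|\le C\omega^{-2},\qquad|\na^2\varphi_i|\le C\omega^{-3}.
\]
Consider on $\R^3$ the map
\[
\tilde\Theta=\mathrm{Id}+\big(1-\chi(8\omega_{\bar q}^2/\eta^2)\big)\,b_{\bar q}(q-\bar q).
\]
The Lipschitz constant of $\tilde\Theta-\mathrm{Id}$ is at most $C|q-\bar q|/\eta^2\le1/2$. So $\tilde\Theta$ is a bi-Lipschitz homeomorphism of $\R^3$. It moves points by at most $C|q-\bar q|$, and
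\[
|\omega_q^2\circ\tilde\Theta-\omega_{\bar q}^2|\le C|q-\bar q| .
\]
It coincides with $\Theta$ where $\omega_{\bar q}\ge\eta/2$. On the part of $\overline{B_i}(\bar q)$ in that region, it is the similarity that sends $B_i(\bar q)$ onto $B_i(q)$.

These facts prove the first claim, once we know that fluid points are sent to fluid points. To check this, we run the same construction with $\eta/2$ in place of $\eta$, reducing $c$. Suppose that $\omega_{\bar q}(x)>\eta/2$ and $\Theta(x)\in\overline{B_i}(q)$. Then $\Theta(x)$ is the image by the similarity of a point $x'\in\overline{B_i}(\bar q)$ with $|x'-x|\le C|q-\bar q|$. So $\omega_{\bar q}(x')>\eta/4$ and $\Theta(x')=\Theta(x)$. By injectivity, $x=x'$.

A field is tangent exactly when its extension by zero is divergence-free in $\R^3$. The Piola transform preserves this property. Let $M=D\Theta/\det D\Theta$. On the support of $w$,
\[
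|M|+|D_q\Theta|\le C,\qquad|\na M|\le C|q-\bar q|\,\omega^{-3}\le C\omega^{-1},\qquad|D_qM|\le C\omega^{-2}.
\]
Therefore
\[
|\na\cS_qw|\circ\Theta\le C\big(|\na w|+|w|/\omega\big),\qquad|D_q\cS_qw|\circ\Theta\le C\big(|\na w|+|w|/\omega^2\big),
\]
and we conclude by \eqref{hardy}. The continuity in $q$ follows from that of composition with $\Theta^{-1}$ in $L^2$ and $L^4$. \qed

\section{Cut-off and lifting in the necks}

\textbf{Proof of Lemma \ref{lem_cut}.}
Consider a neck with $h\le2\eta^2$, and a field $w$ in $\cN^{2\eta}$ which is divergence-free and tangent to both spheres. In the coordinates $(y,\theta)$, the field
\[
\tilde w=\big(Hw_y,\ w_z-w_y\cdot(\na f_-+\theta\na H)\big)
\]
is divergence-free, and its last component $\tilde w_3$ vanishes at $\theta=0$ and $\theta=1$. The flux $F=\int_0^1\tilde w_y\,d\theta$ is divergence-free in the disc. So $F=\na^\perp\sigma$, where we choose $\sigma$ with zero mean on the annulus $\{\eta<\rho<2\eta\}$. With $\chi_\eta=\chi(\rho/\eta)$, we define $\cT_\eta w$ by
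\[
\widetilde{\cT_\eta w}=\chi_\eta\tilde w+\Big(\sigma\na^\perp\chi_\eta,\ -\na\chi_\eta\cdot\int_0^\theta(\tilde w_y-F)\,d\theta'\Big).
\]
Since $\dv(\sigma\na^\perp\chi_\eta)=-F\cdot\na\chi_\eta$, this field is divergence-free and tangent to the spheres. It equals $w$ in $\cN^\eta$ and vanishes outside $\cN^{2\eta}$.

The corrector $w'=\cT_\eta w-\chi_\eta w$ is supported in the annular part of the neck, and depends only on the values of $w$ there. Its components are
\[
w'_y=\frac{\sigma\na^\perp\chi_\eta}H,\qquad w'_z=-\na\chi_\eta\cdot\int_0^\theta(\tilde w_y-F)\,d\theta'+w'_y\cdot(\na f_-+\theta\na H).
\]
In this region, $H\simeq\eta^2$ and $|\na^kf_\pm|\le C\eta^{2-k}$ for $k=1,2$. All norms below are $L^2(dx)$ norms on it. By Poincaré's inequality, $\|\sigma\|\le C\eta\|F\|\le C\eta^3\|w\|$. Using $\pa_z=H^{-1}\pa_\theta$, we find
\[
\|w'\|\le C\|w\|,\qquad\|\na w'\|\le C\eta^{-1}\|w\|+C\eta\|\na w\| .
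\]

Along a Lipschitz path, we use a Lipschitz orthonormal frame adapted to $e$. Let $\pa_t^*$ be the time derivative of the components in this frame, at fixed $(y,\theta)$. Then $|\pa_t^*w-\pa_tw|\le C(|w|+|\na w|)$. Since $|\pa_t^*H|\le C$ and $|\pa_t^*\na f_\pm|\le C\eta$, the formulas for $w'$ give
\[
\|\pa_t^*w'\|\le C\|\pa_t^*w\|+C\eta^{-2}\|w\| .
\]
We finally set
\[
w_\eta=w-\sum_\alpha\chi(h_\alpha/\eta^2)\,\cT_{\eta}w,
\]
where $\cT_\eta$ acts in the neck $\alpha$. We have $|\na\chi_\eta|+|\pa_t\chi_\eta|\le C/\eta$. The time derivative of $\chi(h_\alpha/\eta^2)$ is $O(\eta^{-2})$, and it vanishes unless $\omega\simeq\eta$ in the whole of $\cN^{2\eta}_\alpha$. The estimates of the lemma follow. \qed

\bigskip\noindent
\textbf{Proof of Lemma \ref{lem_lift}.}
In a neck, let $g_\pm$ and $U$ be associated with $\xi$ as in \eqref{defU}. We define a field $\Psi_\alpha$ by
\[
(\Psi_\alpha)_y=U,\qquad(\Psi_\alpha)_z=g_-+U\cdot\na f_--(z-f_-)\dv U .
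\]
It is divergence-free. It satisfies both boundary conditions, because $\dv(HU)=g_--g_+$.

Let us check \eqref{lift} for $\Psi_\alpha$. We have $|\na^k\pa_h^lH^{-1}|\le C\omega^{-2-k-2l}$, and derivatives with respect to the radii preserve these bounds. Also $|\na f_\pm|\le C\omega$ and $|z-f_-|\le C\omega^2$. So $U-aW$ and $(\Psi_\alpha)_z$ are $O(1)$, their $y$-derivatives are $O(\omega^{-1})$, and their $h$-derivatives are $O(\omega^{-2})$. Moreover, $\pa_z(\Psi_\alpha)_z=-\dv U$. This gives the first two expansions. In the third one, the motion of the frame contributes $O(|\Psi_\alpha|+|\na\Psi_\alpha|)=O(\omega^{-2})$. The variation of the radii and of the components of $\xi$ contributes $O(\omega^{-1})$. The variation of $h$ gives the main term.

We now build a global field. Let
\[
m_k=s_kr_k^2\frac{x-x_k}{|x-x_k|^3},\qquad Z_i=v_i-\sum_{k\ne i}m_k .
\]
The field $Z_i$ is smooth and divergence-free in $B(x_i,r_i+3r_*/4)$. There $Z_i=\curl A_i$, with
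\[
A_i(x)=\int_0^1sZ_i\big(x_i+s(x-x_i)\big)\,ds\times(x-x_i).
\]
Set $\Phi^0=\sum_km_k+\curl\sum_i\varphi_iA_i$. Each $\varphi_j$ is constant on $\pa B_i$, so $\na\varphi_j$ is normal there, and $\Phi^0\cdot\n=s_i+v_i\cdot\n$. For $q\in\cA$, we define
\[
\Phi_q\xi=\Phi^0-\sum_\alpha\chi(h_\alpha/\ell^2)\,\cT_\ell(\Phi^0-\Psi_\alpha).
\]
This field has boundary data $\xi$, and equals $\Psi_\alpha$ in $\cN_\alpha^\ell$ when $h_\alpha\le\ell^2$. Elsewhere, the formula involves only values taken in a region $\{\omega\ge c\}$. It is therefore smooth in $(q,x)$, uniformly up to contact configurations, with decay $|x|^{-2}$. So $\Phi_q\xi$ extends to all $q\in\cK$. As $|\Phi_q\xi|\le C|\xi|/\omega$, it depends continuously on $q$ in $L^2$. The identity \eqref{dil} at contact follows by shrinking the radii and passing to the limit. \qed

\end{document}
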